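\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lh}{\mathcal{L}_h}
\newcommand{\pb}{\bar p}

\title{Continuum Limit of the 2D Fractional Nonlinear Schr\"odinger Equation up to the Energy-Critical Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the continuum limit of the discrete fractional nonlinear Schr\"odinger equation on $h\Z^2$ for all $1<\alpha<2$, all powers $1<p\le\frac{2+\alpha}{2-\alpha}$, and all data of finite energy. The convergence holds in the energy norm on every compact subinterval of the maximal lifespan, with an algebraic rate in $L^2$. This removes from a theorem of Choi and Aceves the restrictions to $\alpha>\frac87$, to $p\ge3$, to subcritical powers and to short times. We obtain the rate $h^{\frac{\alpha}{2+\alpha}}$, and show that it is optimal, outside a thin region of parameters. Inside that region we obtain a smaller explicit exponent, and the optimal one if the datum is filtered. The method also applies to the lattice with power-law coupling, whose optimal rate is shown to be $h^{\frac{\alpha(2-\alpha)}{4}}$ for every subcritical power.
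\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35Q55, 35R11, 37K60, 65M15

\section{Introduction.}

A lattice of coupled nonlinear oscillators can be a physical system, such as an array of optical waveguides, or a finite difference scheme. In both cases one expects that states which vary slowly from site to site follow a partial differential equation. If the coupling decays like a suitable power of the distance, the expected equation is the fractional nonlinear Schr\"odinger equation (FNLSE).

For smooth solutions this expectation is easy to justify. A state of finite energy, however, contains waves whose length is comparable to the mesh size. Some of these waves disperse more slowly than any wave of the continuum model. Although their mass is small, their amplitude can stay large for a long time. The usual approach excludes this possibility by restricting the parameters.

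In this paper the short waves are allowed to be large. We show that their effect on the long waves is small nevertheless. In two dimensions, this gives the continuum limit for every order $\alpha\in(1,2)$ and every power nonlinearity for which the energy is defined on $H^{\frac\alpha2}$.

\section{Statement of the problem.}

Let $1<\alpha<2$, $\mu=\pm1$ and $F(z)=\mu|z|^{p-1}z$. We compare the solution $u_h:h\Z^2\times\R\to\mathbb{C}$ of
\begin{equation}\label{dnls}
i\dot u_h=\Lh u_h+F(u_h),\qquad u_h(0)=u_{0,h},
\end{equation}
with the solution on $\R^2$ of
\begin{equation}\label{fnls}
i\partial_tu=(-\Delta)^{\frac\alpha2}u+F(u),\qquad u(0)=u_0\in H^{\frac\alpha2}(\R^2),
\end{equation}
as $h\to0+$. The principal example is $\Lh=(-\Delta_h)^{\frac\alpha2}$, where $\Delta_h$ is the five-point Laplacian. Throughout,
\begin{equation}\label{range}
1<p\le p_*:=\frac{2+\alpha}{2-\alpha}.
\end{equation}
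The upper bound is equivalent to $\alpha\ge\frac{2(p-1)}{p+1}$, and $p_*$ is the energy-critical power.

Kirkpatrick, Lenzmann and Staffilani \cite{KLS} derived FNLSE on the line as a weak limit of lattices with long-range coupling. Hong and Yang \cite{HY1,HY2} obtained strong $L^2$ convergence from Strichartz estimates that are uniform in $h$, for the fractional equation on $\R$ and for $\alpha=2$ in dimensions up to three. The work closest to ours is that of Choi and Aceves \cite{CA}. They showed that $e^{-it(-\Delta_h)^{\alpha/2}}$ has the sharp decay $|t|^{-\frac34}$ on $h\Z^2$. From this they deduced an $L^2$ error $O(h^{\frac{\alpha}{2+\alpha}})$ on a time interval determined by $\|u_0\|_{H^{\alpha/2}}$, provided that
\[
p\ge3,\qquad \max\Big(\frac87,\frac{2(p-1)}{p+1}\Big)<\alpha<2.
\]
Their remarks leave open the energy-critical case, the extension to the maximal lifespan, and other discretizations. Wang \cite{W} proved the analogous local, subcritical result on $h\Z^3$. On the circle, Choi showed that the exponent $\frac{\alpha}{2+\alpha}$ is sharp \cite{C1}, and obtained long-time estimates and generically optimal rates for $\alpha=2$ \cite{C2}. Convergence in higher Sobolev norms for $\alpha=2$ is studied in \cite{Ch}.

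The threshold $\frac87$ cannot be lowered by improving the linear theory. For $\alpha<\frac87$ the free lattice evolution satisfies no uniform $L^\rho_tL^\infty_h$ estimate in the energy space (Remark \ref{knapp}), and so we do not try to bound $u_h$ in such a norm. We bound only its frequencies below an intermediate scale $N\ll h^{-1}$, and regard the higher frequencies as a source in $L^1_h$. For each $N$ we count the time intervals that are needed to make the forcing small on each of them. These counts satisfy a recursion in $N$, which can be solved downward from the mesh frequency. Conservation of energy then upgrades $L^2$ convergence to convergence in the energy norm, and this allows the argument to be continued in time.

Strichartz estimates on frequency-dependent time intervals are familiar from \cite{Ta,BGT,KT}. Almost conservation laws were used in \cite{KOVW,O} to keep mass away from the inflection points of one-dimensional lattices, and thereby to recover Strichartz bounds for the whole solution. Our basic argument needs no dispersion at the mesh frequency, which is why it applies to general couplings. The decay estimate of \cite{CA} is used only to improve the rate.

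Section \ref{results} contains the notation, the theorems and the main proposition. The theorems are deduced from that proposition in Section \ref{limit}, and the proposition is proved in Section \ref{proof}. Section \ref{conclusion} describes what remains open.

\section{Main results.}\label{results}

We abbreviate
\[
s=\frac\alpha2,\qquad m=p-1,\qquad \pb=\max(p,2),\qquad q=p_*-1=\frac{\alpha}{1-s},\qquad s_\rho=1-\frac\alpha\rho .
\]
Thus $q>2$, $m\le q$ and $s_q=s$. The space $L^\nu_h$ is defined by $h^2$ times the counting measure on $h\Z^2$. For $\xi\in\frac{\T^2}{h}=[-\frac\pi h,\frac\pi h]^2$ let $\widehat g(\xi)=h^2\sum_xg(x)e^{-ix\cdot\xi}$. The Shannon interpolant $S_hg$ is the function on $\R^2$ whose Fourier transform is $\widehat g$ extended by zero. The map $S_h:L^2_h\to L^2$ is an isometry, and we set $\|g\|_{H^\beta_h}=\|S_hg\|_{H^\beta}$. The adjoint $S_h^*$ restricts the Fourier transform to $\frac{\T^2}{h}$. As in \cite{CA}, the discretization and the piecewise affine interpolation are
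\[
d_hf(x)=h^{-2}\int_{x+[0,h)^2}f,\qquad p_hg(x+y)=g(x)+\sum_{j=1}^2\frac{g(x+he_j)-g(x)}{h}\,y_j,
\]
where $x\in h\Z^2$ and $y\in[0,h)^2$.

Fix a smooth, radial, nonincreasing $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. On the lattice and on $\R^2$, let $P_{\le N}$ have the symbol $\chi(\xi/N)$, and put $P_{>N}=Id-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. We write $v_{\le N},v_{>N},v_N$ for the corresponding projections of $v$. Sums over frequencies are dyadic.

Let $0<\kappa\le2$. A \emph{symbol of accuracy $\kappa$} is a continuous $2\pi\Z^2$-periodic function $\omega\ge0$ that vanishes only on $2\pi\Z^2$, is smooth for $0<|\xi|\le1$, and satisfies there
\begin{equation}\label{symbol}
\big|\partial^\beta\big(\omega(\xi)-|\xi|^\alpha\big)\big|\lesssim_\beta|\xi|^{\alpha+\kappa-|\beta|}\quad\text{for every multi-index }\beta.
\end{equation}
We always assume that $\Lh$ is the multiplier $\omega_h(\xi)=h^{-\alpha}\omega(h\xi)$ for such a symbol. Then $\omega_h\simeq|\xi|^\alpha$ on $\frac{\T^2}{h}$. The operator $(-\Delta_h)^{\frac\alpha2}$ corresponds to
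\[
\omega^\Delta(\xi)=\Big(4\sin^2\frac{\xi_1}{2}+4\sin^2\frac{\xi_2}{2}\Big)^{s}.
\]
The linear groups are $U_h(t)=e^{-it\Lh}$ and $U(t)=e^{-it(-\Delta)^{s}}$, and the energies are
\[
E_h[g]=\frac12\langle\Lh g,g\rangle+\frac{\mu}{p+1}\|g\|_{L^{p+1}_h}^{p+1},\qquad
E[f]=\frac12\||\nabla|^sf\|_{L^2}^2+\frac{\mu}{p+1}\|f\|_{L^{p+1}}^{p+1}.
\]

\begin{lemma}\label{wp}
Equation \eqref{dnls} is globally well-posed in $L^2_h$. Equation \eqref{fnls} has a unique maximal solution $u\in C([0,T_e);H^s)\cap L^q_{loc}([0,T_e);L^\infty)$. Both flows conserve mass and energy. If $p<p_*$, the local time of existence and the local $L^q_tL^\infty$ norm are controlled by $\|u_0\|_{H^s}$. For any $p\le p_*$ and $T>0$, all sufficiently small data satisfy $T_e>T$ and $\|u\|_{L^q_{[0,T]}L^\infty}\le1$.
\end{lemma}

\begin{proof}
This is standard; see \cite{KLS} for the lattice and \cite{HS,D} for \eqref{fnls}. We recall the argument for the latter. By Lemma \ref{strichartz} below, $\|U(t)f\|_{L^q_tL^\infty}\lesssim\|f\|_{H^s}$. The description of $H^s$ by differences gives
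\[
\|F(u)\|_{L^1_{[0,T]}H^s}\lesssim T^{1-\frac mq}\|u\|_{L^q_tL^\infty}^m\|u\|_{L^\infty_tH^s}.
\]
The Duhamel map is therefore a contraction, in the metric of $L^\infty_tL^2$, on the set where $\|u\|_{L^\infty_tH^s}\le2\|u_0\|_{H^s}$ and $\|u\|_{L^q_tL^\infty}\le b$. Here $b\simeq\|u_0\|_{H^s}$ if $T^{1-\frac mq}\|u_0\|^m_{H^s}$ is small. For large data and $m=q$, one takes $b$ small, and then $T$ such that $\|U(t)u_0\|_{L^q_{[0,T]}L^\infty}\le\frac b2$. Uniqueness follows from Gronwall's inequality in $L^2$, and mass is conserved because $F(u)\in L^1_tL^2$. Finally,
\[
\frac{d}{dt}E[u_{\le N}]=\operatorname{Re}\langle F(u_{\le N})-P_{\le N}F(u),\partial_tu_{\le N}\rangle .
\]
As $N\to\infty$, the second factor converges boundedly in $H^{-s}$. The first is $O(\|u(t)\|_{L^\infty}^m)$ in $H^s$ and tends to zero weakly for almost every $t$. Dominated convergence gives the conservation of energy.
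\end{proof}

If $\alpha<\frac87$, then $p_*<\frac{11}{3}$. In this case define
\[
\gamma_1(\alpha,p)=\frac{\alpha(2-\alpha)}{4}\Big(1+\frac{\min(5,15-3p)}{11-3p}\,(p_*-p)\Big).
\]
Let $\mathcal E$ be the set of pairs $(\alpha,p)$ satisfying \eqref{range}, $1<\alpha<\frac87$ and $\gamma_1(\alpha,p)\le\frac{\alpha}{2+\alpha}$.

\begin{theorem}\label{main}
Let $1<\alpha<2$, $1<p\le p_*$, $\mu=\pm1$ and $\Lh=(-\Delta_h)^{\frac\alpha2}$. Let $u_0\in H^{\frac\alpha2}(\R^2)$, $u_{0,h}=d_hu_0$ and $0<T<T_e$. Then
\begin{equation}\label{energyconv}
\lim_{h\to0}\sup_{t\in[0,T]}\|S_hu_h(t)-u(t)\|_{H^{\frac\alpha2}(\R^2)}=0
\end{equation}
and
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\|p_hu_h(t)-u(t)\|_{L^2(\R^2)}\le Ch^\gamma,\qquad0<h\le1.
\end{equation}
Here $\gamma=\frac{\alpha}{2+\alpha}$ if $(\alpha,p)\notin\mathcal E$, and in particular whenever $\alpha\ge\frac87$ or $p\le p_*-\frac16$. If $(\alpha,p)\in\mathcal E$, then $\gamma$ can be any positive number less than $\gamma_1(\alpha,p)$.

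For the filtered datum $u_{0,h}=d_hP_{\le h^{-2/(2+\alpha)}}u_0$, both conclusions hold with $\gamma=\frac{\alpha}{2+\alpha}$ for all $(\alpha,p)$, including those in $\mathcal E$.

The constant $C$ is independent of $h$. If $p<p_*$, it depends only on $\alpha,p,\gamma,T$ and an upper bound for $\|u\|_{L^\infty_{[0,T]}H^{\alpha/2}}$.
\end{theorem}

\begin{remark}\label{thin}
The inequality $\gamma_1>\frac{\alpha}{2+\alpha}$ is equivalent to
\[
\frac{\min(5,15-3p)\,(p_*-p)}{11-3p}>\frac{(p_*-1)^2}{4p_*}.
\]
The left side decreases in $p$. The inequality holds at $p=p_*-\frac16$, because
\[
4p_*\min\Big(5,\frac{31}{2}-3p_*\Big)>60>(p_*-1)^2(69-18p_*)\quad\text{for }3<p_*<\frac{11}{3}.
\]
Hence $p>p_*-\frac16$ on $\mathcal E$, as asserted. On $\mathcal E$ one still has $\gamma_1>\frac{12}{49}$. For the cubic equation $\gamma_1=\frac{\alpha(9\alpha-8)}{4}$, so that $(\alpha,3)\in\mathcal E$ only if $\alpha\le\frac{\sqrt{205}-5}{9}=1.035\ldots$
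\end{remark}

\begin{remark}
If $\mu=1$ and $p<p_*$, then $T_e=\infty$ and $T$ is arbitrary. If the energy norm of $u$ blows up, the convergence \eqref{energyconv} cannot be uniform on $[0,T_e)$, since each $u_h$ stays bounded; compare \cite[Remark 3.2]{CA}. We use $S_h$ in \eqref{energyconv} because $p_hg$ generally jumps across the edges of the cells, and then does not belong to $H^{\frac\alpha2}$.
\end{remark}

A second discretization proposed in \cite{CA} is the power-law coupling
\begin{equation}\label{longrange}
\Lh g(x)=c_\alpha h^2\sum_{y\in h\Z^2\setminus\{x\}}\frac{g(x)-g(y)}{|x-y|^{2+\alpha}},\qquad
\omega^{LR}(\xi)=c_\alpha\sum_{z\in\Z^2\setminus\{0\}}\frac{1-\cos\xi\cdot z}{|z|^{2+\alpha}},
\end{equation}
where $c_\alpha$ is determined by $c_\alpha\int_{\R^2}(1-\cos\xi\cdot z)|z|^{-2-\alpha}dz=|\xi|^\alpha$.

\begin{proposition}\label{examples}
The symbols $\omega^\Delta$ and $\omega^{LR}$ have accuracy $\kappa=2$ and $\kappa=2-\alpha$, respectively. Each satisfies, for some $b\ne0$,
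\begin{equation}\label{exact}
\omega(\tau e_1)-\tau^\alpha=(b+o(1))\tau^{\alpha+\kappa},\qquad\tau\to0+.
\end{equation}
\end{proposition}

\begin{proof}
We have $\omega^\Delta=|\xi|^\alpha(1+|\xi|^{-2}k(\xi))^s$, where $k(\xi)=-\frac1{12}(\xi_1^4+\xi_2^4)+O(|\xi|^6)$ is analytic. This proves the first case, with $b=-\frac{\alpha}{24}$.

For the second case, insert $|z|^{-2-\alpha}=\Gamma(1+s)^{-1}\int_0^\infty t^se^{-t|z|^2}dt$ into the sum and into the normalizing integral. With $c=c_\alpha/\Gamma(1+s)$,
\[
\varrho(\xi):=\omega^{LR}(\xi)-|\xi|^\alpha=c\int_0^\infty t^s\big(\Theta(t,0)-\Theta(t,\xi)\big)dt,
\]
where, by Poisson summation,
\[
\Theta(t,\xi)=\sum_{z\in\Z^2}e^{-t|z|^2}\cos\xi\cdot z-\frac\pi te^{-\frac{|\xi|^2}{4t}}=\frac\pi t\sum_{n\in\Z^2\setminus\{0\}}e^{-\frac{|\xi+2\pi n|^2}{4t}}.
\]
For $|\xi|\le2$, every $\xi$-derivative of $\Theta$ of positive order is bounded for $t\le1$ and is $O(t^{-2})$ for $t\ge1$. Since $s<1$, the function $\varrho$ is smooth there. It vanishes at $0$ and has the symmetries of the square, so $\varrho=b|\xi|^2+O(|\xi|^4)$. This gives \eqref{symbol}.

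Let $\vartheta(t)=\sum_{n\in\Z}e^{-tn^2}$. Using $\Delta_\xi\Theta=\partial_t\Theta$ and integrating by parts,
\[
4b=\Delta\varrho(0)=cs\int_0^\infty t^{s-1}\Big(\vartheta(t)^2-1-\frac\pi t\Big)dt .
\]
For $t\ge\pi$ we have $\vartheta(t)^2\le\coth^2\frac t2\le1+\frac4{t^2}<1+\frac\pi t$. The identity $\vartheta(t)^2=\frac\pi t\vartheta(\frac{\pi^2}{t})^2$ extends the bound $\vartheta(t)^2<1+\frac\pi t$ to $t<\pi$. Hence $b<0$.
\end{proof}

For a symbol of accuracy $\kappa$, put
\[
\gamma_0=\frac{\alpha\kappa}{2(\alpha+\kappa)}.
\]
This equals $\frac{\alpha}{2+\alpha}$ for $\omega^\Delta$ and $\frac{\alpha(2-\alpha)}{4}$ for $\omega^{LR}$.

\begin{theorem}\label{general}
Let $\alpha,p,\mu,u_0,T$ be as in Theorem \ref{main}, let $u_{0,h}=d_hu_0$, and let $\omega$ be any symbol of accuracy $\kappa$. Then \eqref{energyconv} holds, and \eqref{rate} holds whenever
\[
0<\gamma\le\gamma_0\qquad\text{and}\qquad\gamma<\frac{\alpha(2-\alpha)}{4}(1+p_*-p).
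\]
In particular, for \eqref{longrange} one can take $\gamma=\frac{\alpha(2-\alpha)}{4}$ if $p<p_*$, and any smaller exponent if $p=p_*$.
\end{theorem}

The rate $h^{\gamma_0}$ cannot be improved, even for a fixed small datum at a fixed time.

\begin{theorem}\label{sharp}
Assume \eqref{range} and \eqref{exact}, and let $u_{0,h}=d_hu_0$. Let $t>0$, and let $\epsilon(h)>0$ tend to zero as $h\to0$. For every $u_0$ in a residual subset of a small closed ball about the origin of $H^{\frac\alpha2}(\R^2)$, we have $T_e>t$ and
\[
\limsup_{h\to0}\frac{\|p_hu_h(t)-u(t)\|_{L^2(\R^2)}}{\epsilon(h)h^{\gamma_0}}=\infty.
\]
\end{theorem}

We turn to the estimates behind these theorems. Let $c_0=c_0(\omega)\in(0,\frac14]$ be small, assume $h\le c_0$, and let $K\simeq h^{-1}$ be the largest dyadic number with $hK\le c_0$. We use one result from \cite{CA}: if $\zeta\in C^\infty(\T^2)$ vanishes near the origin, then
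\begin{equation}\label{CAdecay}
\sup_{x\in\Z^2}\Big|\int_{\T^2}e^{i(x\cdot\xi-\tau\omega^\Delta(\xi))}\zeta(\xi)d\xi\Big|\lesssim_{\alpha,\zeta}(1+|\tau|)^{-\frac34}.
\end{equation}
See \cite[Proposition 3.4]{CA} and the first part of its proof. The phase has height at most $\frac43$ at every point, and \eqref{CAdecay} follows from \cite[Theorem 1.1]{IM} by a partition of unity.

\begin{lemma}\label{strichartz}
Let $2<\rho,r<\infty$. Uniformly in $h$,
\begin{equation}\label{hom}
\|U_h(t)g\|_{L^\rho_tL^\infty_h}\lesssim\|g\|_{H^{s_\rho}_h}
\end{equation}
if $\widehat g$ is supported in $|\xi|\le2K$. The support condition is not needed if $\omega=\omega^\Delta$ and $\rho\ge\frac83$, nor for the corresponding estimate for $U(t)$. Moreover, for dyadic $1\le N\le K$, the function $\mathcal D(t)=\int_{t_0}^tU_h(t-t')P_{\le N}G(t')dt'$ satisfies
\begin{equation}\label{inhom}
\|\mathcal D\|_{L^\infty_tL^2_h}+N^{-s_\rho}\|\mathcal D\|_{L^\rho_tL^\infty_h}\lesssim N^{s_r}\|G\|_{L^{r'}_tL^1_h}.
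\end{equation}
\end{lemma}

\begin{proof}
Let $M\le2K$. By \eqref{symbol}, the phase $(hM)^{-\alpha}\omega(hM\xi)$ differs from $|\xi|^\alpha$ by $O(c_0^\kappa)$ in each $C^k$ norm on $\frac12\le|\xi|\le2$. The Hessian of $|\xi|^\alpha$ has the positive eigenvalues $\alpha|\xi|^{\alpha-2}$ and $\alpha(\alpha-1)|\xi|^{\alpha-2}$. For small $c_0$, rescaling and stationary phase \cite[Chapter VIII]{St} therefore give
\begin{equation}\label{disp}
\|U_h(t)P_M\|_{L^1_h\to L^\infty_h}\lesssim M^2(1+M^\alpha|t|)^{-1}.
\end{equation}
Since $\alpha<2$, summation gives the same bound for $P_{\le M}$.

The operator $\Lambda=P_{\le1}+\sum_{1<M\le2K}M^{-2s_\rho}P_M$ has a nonnegative symbol, comparable to $\langle\xi\rangle^{-2s_\rho}$ on $|\xi|\le2K$. By \eqref{disp},
\[
\|U_h(t)\Lambda\|_{L^1_h\to L^\infty_h}\lesssim\sum_MM^{\frac{2\alpha}{\rho}}(1+M^\alpha|t|)^{-1}\lesssim|t|^{-\frac2\rho}.
\]
The Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument show that $U_h(t)\Lambda^{\frac12}$ maps $L^2_h$ to $L^\rho_tL^\infty_h$, which is \eqref{hom}. For $U(t)$ take $K=\infty$. For $\omega^\Delta$ add $K^{-2s_\rho}P_{>2K}$ to $\Lambda$. By \eqref{CAdecay} and the uniform boundedness of $P_{>2K}$ on $L^1_h$, the new term contributes $O(K^{\frac{2\alpha}{\rho}}(1+K^\alpha|t|)^{-\frac34})$. This is $O(|t|^{-\frac2\rho})$ when $\rho\ge\frac83$.

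The first bound in \eqref{inhom} is dual to \eqref{hom} with the exponent $r$. The second follows from \eqref{disp} and Young's inequality in time. Indeed, if $\frac1\lambda=\frac1\rho+\frac1r<1$, then $N^2(1+N^\alpha|t|)^{-1}$ has $L^\lambda(\R)$ norm $O(N^{s_\rho+s_r})$.
\end{proof}

\begin{remark}\label{knapp}
At $\xi=(\frac\pi2+x-y,\frac\pi2+x+y)$ we have $\omega^\Delta=(4+4\sin x\cos y)^s$, which is affine up to $O(x^2+y^4)$. Let $\widehat g(\xi/h)$ be the indicator of the rectangle $|x|\le ch^{\frac\alpha2}$, $|y|\le ch^{\frac\alpha4}$, with $c$ small. Then $\|U_h(t)g\|_{L^\infty_h}\gtrsim h^{\frac{7\alpha}{8}-1}\|g\|_{H^s_h}$ for all $|t|\le1$. For $\alpha<\frac87$ there is thus no uniform bound from $H^s_h$ to $L^\rho_{[0,1]}L^\infty_h$, whatever $\rho$ is.
\end{remark}

The main proposition replaces the missing estimate. Fix $r>2$ so close to $2$ that
\begin{equation}\label{r}
a:=s+s_r=1-s+\frac{\alpha}{r'}<\alpha,\qquad\text{and}\qquad(p-2)r'>2\ \text{ if }p>3.
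\end{equation}
Note that $a>1$, and that $a\to1$ as $r\to2$. For a lattice function $v$ on a time interval $I$, define
\[
A_N=\int_I\|v_{\le N}\|_{L^\infty_h}^mdt,\qquad B_N=N^a\|v_{>N}\|_{L^{\pb r'}_IL^{\pb}_h}^{\pb},\qquad\mathcal B=\|v_{>K}\|_{L^{2\pb}_IL^{\pb}_h}^{\pb}.
\]
These quantities arise from splitting $F(v)-F(v_{\le N})$ according to whether or not $|v_{>N}|\le1+|v_{\le N}|$. The two pieces are $O((1+|v_{\le N}|^m)|v_{>N}|)$ and $O(|v_{>N}|^{\pb})$, respectively. Hence $F(v)=F(v_{\le N})+H_1+H_2$, where
\begin{equation}\label{split}
\|H_1\|_{L^2_h}\lesssim N^{-s}\big(1+\|v_{\le N}\|^m_{L^\infty_h}\big)\|v\|_{H^s_h},\qquad\|H_2\|_{L^1_h}\lesssim\|v_{>N}\|_{L^{\pb}_h}^{\pb}.
\end{equation}

\begin{proposition}\label{key}
For $R,T>0$ there is $\eta=\eta(\omega,p,r,R,T)\in(0,1]$ with the following property. Let $v$ solve the lattice equation on $I=[0,T']$, where $T'\le T$, and assume that $\|v\|_{L^\infty_IH^s_h}\le R$. If $p=p_*$, assume also that
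\begin{equation}\label{tail}
\|v_{>N_0}\|_{L^\infty_IH^s_h}\le\eta\quad\text{for some dyadic }1\le N_0\le K.
\end{equation}
Then, for all dyadic $1\le N\le K$,
\begin{equation}\label{keybound}
A_N\lesssim1+B_N^{r'},\qquad B_N\lesssim1+NK^{a-1}\mathcal B.
\end{equation}
Furthermore $\mathcal B\lesssim h^\theta$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega$ is any symbol and $\theta=(1-s)(1+p_*-\pb)$;
\item[(b)] $\omega=\omega^\Delta$, $\alpha<\frac87$, $p\ge2$ and $\theta=\gamma_1(\alpha,p)/s$;
\item[(c)] $\omega=\omega^\Delta$, $\theta=1$, and either $\alpha\ge\frac87$ or $\|v(0)\|_{H^1_h}\le h^{-\frac13}$.
\end{enumerate}
The implicit constants depend only on $\omega,p,r,R,T$ and, if $p=p_*$, on $N_0$.
\end{proposition}

\section{Continuum limit.}\label{limit}

In this section Proposition \ref{key} is assumed. The first lemma collects variants of estimates from \cite{KLS,HY2}. Let $c_hg$ be the function equal to $g(x)$ on each cell $x+[0,h)^2$.

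\begin{lemma}\label{basic}
Let $0\le\beta\le1$. The following estimates hold uniformly in $h$.
\begin{enumerate}
\item $\|c_hg-S_hg\|_{L^2}+\|p_hg-S_hg\|_{L^2}\lesssim h^\beta\|g\|_{H^\beta_h}$.
\item $\|(d_h-S_h^*)f\|_{L^2_h}\lesssim h^\beta\|f\|_{H^\beta}$ and $\|d_hf\|_{H^\beta_h}\lesssim\|f\|_{H^\beta}$. Also $\|(d_h-S_h^*)f\|_{H^s_h}\to0$ for each $f\in H^s$.
\item $\|g\|_{L^\nu_h}\lesssim\|g\|_{H^s_h}$ for $2\le\nu\le p_*+1$, and $\|g_{\le N}\|_{L^\infty_h}\lesssim\min(N,h^{-1})^{1-s}\|g\|_{H^s_h}$.
\item $\|F(g)\|_{H^\beta_h}\lesssim\|g\|^m_{L^\infty_h}\|g\|_{H^\beta_h}$.
\item $\|F(g)-S_h^*F(S_hg)\|_{L^2_h}\lesssim h^s\|S_hg\|_{L^\infty}^m\|g\|_{H^s_h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y\in[0,h)^2$, the lattice function $S_hg(\cdot+y)-g$ has the Fourier transform $(e^{iy\cdot\xi}-1)\widehat g$, and $|e^{iy\cdot\xi}-1|\lesssim(h|\xi|)^\beta$. Averaging in $y$ gives the bound for $c_hg-S_hg$. The same multiplier bound with $y=he_j$ controls $p_hg-c_hg$.

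(2) The map $d_h$ is a contraction from $L^\nu$ to $L^\nu_h$, and $d_hc_h=Id$. Thus
\[
(d_h-S_h^*)f=d_h(f-S_hS_h^*f)+d_h(S_h-c_h)S_h^*f,
\]
and the first bound follows from (1). The second follows because $\langle\xi\rangle\lesssim h^{-1}$ on $\frac{\T^2}{h}$. For $f\in H^1$ we get $\|(d_h-S_h^*)f\|_{H^s_h}=O(h^{1-s})$, and the last claim follows by density.

(3) Write $g=d_hS_hg+d_h(c_h-S_h)g$. Apply the Sobolev inequality on $\R^2$ to the first term. For the second use (1), the bound $\|\cdot\|_{L^\nu_h}\le h^{\frac2\nu-1}\|\cdot\|_{L^2_h}$, and $1-\frac2\nu\le s$. The $L^\infty_h$ estimate is the Cauchy--Schwarz inequality in $\xi$.

(4) On $\frac{\T^2}{h}$ we have $|\xi|^2\simeq h^{-2}\sum_j|e^{ih\xi_j}-1|^2$ and, for $0<\beta<1$,
\[
|\xi|^{2\beta}\simeq h\sum_{j=1}^2\sum_{y\in h\Z,\,y>0}y^{-1-2\beta}|e^{iy\xi_j}-1|^2.
\]
The norms can therefore be expressed by differences, and $|F(z)-F(z')|\lesssim(|z|^m+|z'|^m)|z-z'|$.

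(5) Since $F(g)=d_hF(c_hg)$, the difference equals $d_h(F(c_hg)-F(S_hg))+(d_h-S_h^*)F(S_hg)$. Now use (1), (2), the continuum version of (4), and the fact that $S_hg=g$ on $h\Z^2$.
\end{proof}

The next lemma decouples the energy in the manner of Brezis and Lieb \cite{BL}.

\begin{lemma}\label{decouple}
Let $\phi\in H^s$. Suppose that, along a sequence $h\to0$, the functions $w_h$ are bounded in $H^s_h$ and $\|w_h\|_{L^2_h}\to0$. Then $E_h[S_h^*\phi+w_h]-E_h[w_h]\to E[\phi]$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), the functionals $E_h$ are uniformly Lipschitz on bounded subsets of $H^s_h$. The functional $E$ is continuous on $H^s$. We may therefore assume that $\widehat\phi\in C_c^\infty$. For small $h$, the function $S_h^*\phi$ is then the restriction of $\phi$ to the lattice. Hence $E_h[S_h^*\phi]\to E[\phi]$, by \eqref{symbol} and the convergence of Riemann sums.

The cross term in the quadratic part is $O(\|w_h\|_{L^2_h})$. The cross terms in the potential part are bounded by a multiple of
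\[
h^2\sum_x\big(|\phi|^p|w_h|+|\phi||w_h|^p\big)\lesssim_\phi\|w_h\|_{L^2_h}+\|w_h\|_{L^{\pb}_h}^{\pb}.
\]
This tends to zero by interpolation, since $2\le\pb<p_*+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
By conservation of mass it suffices to treat small $h$. Put $R_0=\|u\|_{L^\infty_{[0,T]}H^s}$. By Lemma \ref{basic}(2), each of the data under consideration satisfies
\begin{equation}\label{data}
\|u_{0,h}\|_{H^s_h}\lesssim R_0,\qquad\|u_{0,h}-S_h^*u_0\|_{L^2_h}\lesssim R_0h^{\gamma_0},\qquad\|u_{0,h}-S_h^*u_0\|_{H^s_h}\to0.
\end{equation}
The filtered datum has $H^1_h$ norm $O(R_0h^{-\frac{2-\alpha}{2+\alpha}})$, which is at most $h^{-\frac13}$ for small $h$.

In every case of the two theorems we have $\gamma\le\gamma_0<s$, and Proposition \ref{key} supplies an exponent $\theta$ with $\gamma<s\theta$. Indeed, case (a) covers $p\le2$, where $\theta=\alpha$, and also the rest of Theorem \ref{general}. Cases (b) and (c) cover the rest of Theorem \ref{main}. Choose $r$ satisfying \eqref{r} and $a-1\le\theta-\frac\gamma s$.

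\smallskip
\emph{Step 1: a conditional estimate.} Suppose that $v=u_h$ satisfies the hypotheses of Proposition \ref{key} on $I=[0,T']$, with $R$ and $N_0$ independent of $h$. We claim that
\begin{equation}\label{conditional}
\|S_hu_h-u\|_{L^\infty_IL^2}\lesssim h^\gamma
\end{equation}
uniformly in $T'\le T$.

Let $L$ be the largest dyadic number with $L^s\le h^{-\gamma}$. Then $h^\kappa L^{\alpha+\kappa}\le1$, and $L\le K$ for small $h$. By the choice of $r$ we have $LK^{a-1}\mathcal B\lesssim1$. So \eqref{keybound} gives $A_L+B_L\lesssim1$.

Put $y=P_{\le L}u_h$ and $z=S_h^*u_{\le L}$. Then $S_hz=u_{\le L}$ and $\|z\|_{L^\infty_h}\lesssim\|u\|_{L^\infty}$. If $|\nabla_h|^\alpha$ denotes the lattice multiplier $|\xi|^\alpha$, then
\begin{align*}
(i\partial_t-\Lh)(y-z)&=(\Lh-|\nabla_h|^\alpha)z+P_{\le L}\big(F(u_h)-F(y)\big)\\
&\quad+P_{\le L}\big(F(z)-S_h^*F(u)\big)+P_{\le L}\big(F(y)-F(z)\big)=:\mathrm{I}+\mathrm{II}+\mathrm{III}+\mathrm{IV}.
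\end{align*}
By \eqref{symbol}, $\|\mathrm I\|_{L^2_h}\lesssim h^\kappa L^{\alpha+\kappa-s}\le L^{-s}$. By \eqref{split} and \eqref{inhom}, the Duhamel integral of $\mathrm{II}$ is bounded in $L^\infty_IL^2_h$ by a multiple of
\[
L^{-s}(1+A_L)+L^{s_r-a}B_L\lesssim L^{-s}.
\]
By Lemma \ref{basic}(5),
\[
\|\mathrm{III}\|_{L^2_h}\le\|F(z)-S_h^*F(S_hz)\|_{L^2_h}+\|F(u_{\le L})-F(u)\|_{L^2}\lesssim L^{-s}\|u\|_{L^\infty}^m.
\]
Finally, $\|y(0)-z(0)\|_{L^2_h}\lesssim L^{-s}$ by \eqref{data}. Estimating $\mathrm{IV}$ pointwise, we arrive at
\[
\|(y-z)(t)\|_{L^2_h}\lesssim L^{-s}+\int_0^t\big(\|y\|^m_{L^\infty_h}+\|u\|^m_{L^\infty}\big)\|y-z\|_{L^2_h}\,dt'.
\]
Since $A_L\lesssim1$ and $u\in L^m_{[0,T]}L^\infty$, Gronwall's inequality gives $\|y-z\|_{L^\infty_IL^2_h}\lesssim L^{-s}$. The tails $P_{>L}u_h$ and $P_{>L}u$ are also $O(L^{-s})$ in $L^2$. This proves \eqref{conditional}. By Lemma \ref{basic}(1), the estimate \eqref{rate} follows once we can take $T'=T$.

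\smallskip
\emph{Step 2: continuation for $p<p_*$.} By \eqref{data}, the conservation laws and Lemma \ref{basic}(3), there is $R_1\ge\|u_{0,h}\|_{H^s_h}$, depending only on $\omega,p,R_0$, such that for $t\le T$
\[
\|u_h(t)-S_h^*u(t)\|_{L^{p+1}_h}\le1\quad\Longrightarrow\quad\|u_h(t)\|_{H^s_h}\le R_1.
\]
Put $R=R_1+1$. Let $T_h\le T$ be maximal such that $\|u_h\|_{H^s_h}\le R$ on $[0,T_h]$. On this interval $u_h-S_h^*u$ is $O(h^\gamma)$ in $L^2_h$ by Step 1, and it is bounded in $L^{p_*+1}_h$. For small $h$ its $L^{p+1}_h$ norm is therefore at most $1$. Thus $\|u_h(T_h)\|_{H^s_h}\le R_1$, and $T_h=T$.

This proves \eqref{rate}. The constant has the stated dependence because, by Lemma \ref{wp}, $\|u\|_{L^m_{[0,T]}L^\infty}$ is controlled by $R_0$ and $T$.

\smallskip
\emph{Step 3: the energy norm, and continuation for $p=p_*$.} If $p<p_*$, keep $T_h=T$. If $p=p_*$, let $\eta$ be given by Proposition \ref{key} with $R=R_0+1$. Since $u([0,T])$ is compact in $H^s$, there is $N_0$ with $\|u_{>N_0}\|_{L^\infty_{[0,T]}H^s}\le\frac\eta2$. Let $0<\eta_1\le\frac\eta2$ be a small constant, fixed below. Let $T_h\le T$ be maximal such that $\|S_hu_h-u\|_{H^s}\le\eta_1$ on $[0,T_h]$. For small $h$ this time is positive by \eqref{data}, and Step 1 applies on $[0,T_h]$.

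In both cases we claim that
\begin{equation}\label{upgrade}
\|S_hu_h-u\|_{L^\infty_{[0,T_h]}H^s}\to0.
\end{equation}
It suffices to consider a sequence $h\to0$ and times $t_h\in[0,T_h]$ that converge to some $t$. Put $w_h=u_h(t_h)-S_h^*u(t)$. This sequence is bounded in $H^s_h$, and it tends to zero in $L^2_h$ by \eqref{conditional}. Apply Lemma \ref{decouple} at the times $t_h$ and $0$. With \eqref{data} and the conservation of both energies, we obtain
\[
E_h[w_h]=E_h[u_h(t_h)]-E[u(t)]+o(1)=E_h[u_{0,h}]-E[u_0]+o(1)=o(1).
\]
Since $\omega_h\simeq|\xi|^\alpha$, it follows that
\[
\|w_h\|^2_{H^s_h}\le o(1)+C(\omega,p)\|w_h\|_{L^{p+1}_h}^{p+1}.
\]
If $p<p_*$, the last term tends to zero by interpolation. If $p=p_*$, then $\|w_h\|_{H^s_h}\le\eta_1+o(1)$, so the last term is at most $C'(\omega,p)(\eta_1+o(1))^{m}\|w_h\|^2_{H^s_h}$. It can be absorbed if $\eta_1$ is small. Thus $\|w_h\|_{H^s_h}\to0$. As $S_hS_h^*u(t)-u(t_h)\to0$ in $H^s$, this proves \eqref{upgrade}.

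When $p=p_*$, \eqref{upgrade} forces $T_h=T$ for small $h$. Hence \eqref{energyconv} and \eqref{rate} hold in all cases.
\end{proof}

To prove sharpness we perturb a given datum by a wave packet on which the two linear flows are out of phase. The use of the phase defect together with Baire's theorem follows \cite{C1,C2}. On $\R^2$ the packet can be spread out until the nonlinearity does not affect it.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mathcal X\subset H^s$ be a closed ball about $0$ on which the last statement of Lemma \ref{wp} holds with $T=t$. For fixed $h$, the map $\mathcal R_h(u_0)=p_hu_h(t)-u(t)$ is continuous from $\mathcal X$ to $L^2$, by Gronwall's inequality. The sets
\[
\mathcal X_n=\big\{u_0\in\mathcal X:\ \|\mathcal R_h(u_0)\|_{L^2}\le n\epsilon(h)h^{\gamma_0}\text{ for all }h\le n^{-1}\big\}
\]
are therefore closed. By Baire's theorem it suffices to show that they have empty interior. Suppose that $\mathcal X_n$ contains the $H^s$ ball of radius $2\delta$ about $u_0$.

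Define $N$ by $t|b|h^\kappa N^{\alpha+\kappa}=\pi$, so that $N^{-s}\simeq h^{\gamma_0}$. As $h\to0$ we have $hN\to0$, and $t|\omega_h(Ne_1)-N^\alpha|\to\pi$ by \eqref{exact}. Take $\varphi$ with $\widehat\varphi\in C_c^\infty$ and $\|\varphi\|_{L^2}=1$, and set
\[
\psi_\lambda(x)=\delta N^{-s}\lambda^{-1}\varphi(x/\lambda)e^{iNx_1}.
\]
Fix a small $h$ and let $\lambda\to\infty$. Eventually $\|\psi_\lambda\|_{H^s}<2\delta$. Moreover $\|\widehat{\psi_\lambda}\|_{L^1}\to0$, so that $\zeta_\lambda=U(\cdot)\psi_\lambda$ and $U_h(\cdot)d_h\psi_\lambda$ tend to zero uniformly in space and time.

For any $\sigma>0$, splitting according to whether $|u|\le\sigma$ gives
\[
\|F(u+\zeta_\lambda)-F(u)\|_{L^2}\lesssim\big(\sigma^m+\|\zeta_\lambda\|^m_{L^\infty}\big)\|\zeta_\lambda\|_{L^2}+\sigma^{-1}\|u\|^m_{L^\infty}\|u\|_{L^2}\|\zeta_\lambda\|_{L^\infty}.
\]
So $u+\zeta_\lambda$ solves \eqref{fnls} up to an error that tends to zero in $L^1_{[0,t]}L^2$. By Gronwall's inequality, it differs by $o(1)$ in $L^2$ from the solution with datum $u_0+\psi_\lambda$. The same argument applies on the fixed lattice. Consequently
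\[
\mathcal R_h(u_0+\psi_\lambda)-\mathcal R_h(u_0)=p_hU_h(t)d_h\psi_\lambda-U(t)\psi_\lambda+o(1)\quad\text{in }L^2.
\]
By Lemma \ref{basic} with $\beta=1$, replacing $p_h,d_h$ by $S_h,S_h^*$ on the right costs $O(\delta hN^{1-s})$. Since $\widehat{\psi_\lambda}$ concentrates at $Ne_1$, we conclude that
\[
2n\epsilon(h)h^{\gamma_0}\ge\delta N^{-s}\Big(\big|e^{-it\omega_h(Ne_1)}-e^{-itN^\alpha}\big|-ChN\Big)\ge\delta N^{-s}
\]
for all small $h$. This contradicts $\epsilon(h)\to0$.
\end{proof}

\section{Proof of Proposition \ref{key}.}\label{proof}

If $p<p_*$, put $Q=Id$ and $\eta=1$. If $p=p_*$, put $Q=P_{>N_0}$; finitely many smallness conditions will be imposed on $\eta$. In both cases $Q$ is uniformly bounded on $L^1_h$, and
\begin{equation}\label{Q}
\|Qv\|_{L^\infty_IH^s_h}\lesssim\eta.
\end{equation}
In this section the constants implicit in $\lesssim$ depend only on $\omega,p,r,R,T$ and the Lebesgue exponents. Constants denoted by $C,C_1,C_2$ may depend also on $\eta$ and $N_0$. Set
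\[
J_N=1+A_N+B_N^{r'}.
\]
This is finite because $v\in C(I;L^2_h)$. It controls the number of time intervals on which the frequencies up to $N$ evolve almost linearly.

\begin{lemma}\label{subdivide}
Let $2<\rho<\infty$. For dyadic $1\le N\le K$,
\begin{align}
\|Qv_{\le N}\|^q_{L^q_IL^\infty_h}&\lesssim\eta^{q-2}J_N,\label{sub1}\\
\|Qv_N\|_{L^\rho_IL^\infty_h}&\lesssim N^{s_\rho-s}\big(\eta^{\rho-2}J_N\big)^{\frac1\rho}\qquad(N\ge2).\label{sub2}
\end{align}
\end{lemma}

\begin{proof}
Since $r'<2$, the function
\[
\eta^{-1}\big(1+\|v_{\le N}(t)\|^m_{L^\infty_h}\big)+\eta^{-r'}\big(N^a\|v_{>N}(t)\|^{\pb}_{L^{\pb}_h}\big)^{r'}
\]
has integral $O(\eta^{-2}J_N)$ over $I$. Divide $I$ into $O(\eta^{-2}J_N)$ intervals $I_j$, on each of which its integral is at most $1$. Write $F(v)=G+H_2$, where $G=F(v_{\le N})+H_1$. By \eqref{split} and Lemma \ref{basic}(4),
\[
\|P_{\le N}G\|_{L^1_{I_j}H^s_h}+\|P_NG\|_{L^1_{I_j}H^s_h}+N^{s+s_r}\|H_2\|_{L^{r'}_{I_j}L^1_h}\lesssim\eta.
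\]
Apply Duhamel's formula from the left endpoint of $I_j$. Use \eqref{hom} and \eqref{Q} for the free term, \eqref{hom} and Minkowski's inequality for $G$, and \eqref{inhom} for $H_2$. Since $s_q=s$, the result is
\[
\|Qv_{\le N}\|_{L^q_{I_j}L^\infty_h}\lesssim\eta,\qquad\|Qv_N\|_{L^\rho_{I_j}L^\infty_h}\lesssim N^{s_\rho-s}\eta.
\]
Raise these bounds to the powers $q$ and $\rho$, respectively, and sum over $j$.
\end{proof}

\begin{lemma}\label{absorb}
Let $\|g\|_{L^\infty_IH^s_h}\le R$ and $J\ge1$, and suppose that $\|Qg\|^q_{L^q_IL^\infty_h}\lesssim\eta^{q-2}J$. If $p=p_*$, assume that $\eta$ is sufficiently small. Then
\[
\int_I\|g\|^m_{L^\infty_h}dt\le C+2^{-m-1}J.
\]
\end{lemma}

\begin{proof}
If $p<p_*$, the integral is $O(J^{m/q})$ by H\"older's inequality, and $m<q$. If $p=p_*$, then $m=q>2$. By Lemma \ref{basic}(3), applied to $g_{\le N_0}$, the integral is then $O(N_0^\alpha+\eta^{q-2}J)$.
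\end{proof}

By \eqref{sub1} and Lemma \ref{absorb}, $A_N\le C+\frac12J_N$. Therefore
\begin{equation}\label{JB}
J_N\le C+2B_N^{r'},
\end{equation}
which contains the first bound in \eqref{keybound}. The next lemma shows that each dyadic piece contributes to the source with a small coefficient.

\begin{lemma}\label{piece}
Let $\varepsilon>0$. If $p=p_*$, assume that $\eta$ is sufficiently small in terms of $\varepsilon$. Then, for $2\le M\le K$ and with $C$ depending also on $\varepsilon$,
\[
b_M:=M^a\|v_M\|^{\pb}_{L^{\pb r'}_IL^{\pb}_h}\le C+\varepsilon B_M.
\]
\end{lemma}

\begin{proof}
At each time,
\begin{equation}\label{holder}
\|v_M\|^{\pb}_{L^{\pb}_h}\le\|v_M\|^2_{L^2_h}\|v_M\|_{L^\infty_h}^{\pb-2}\lesssim M^{-\alpha}\|v_M\|_{L^\infty_h}^{\pb-2}.
\end{equation}
By Lemma \ref{basic}(3), $b_M$ is bounded on any bounded range of $M$. We may thus assume that $M$ is large, and in particular that $Qv_M=v_M$.

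If $p>3$, use \eqref{sub2} with $\rho=(p-2)r'$, which exceeds $2$ by \eqref{r}. The resulting power of $M$ is
\[
a-\alpha+(p-2)(s_\rho-s)=(1-s)(p-1)-\alpha=-(1-s)(p_*-p).
\]
Hence
\[
b_M\lesssim\eta^{\frac{\rho-2}{r'}}M^{-(1-s)(p_*-p)}J_M^{\frac1{r'}}.
\]
If $p\le3$, then $p<p_*$ and $(\pb-2)r'<q$. H\"older's inequality in time and \eqref{sub2} with $\rho=q$ give
\[
b_M\lesssim M^{a-\alpha}J_M^{\frac{\pb-2}{q}}\le M^{a-\alpha}J_M^{\frac1{r'}},
\]
and $a<\alpha$ by \eqref{r}. In either case the coefficient of $J_M^{1/r'}$ can be made as small as we wish, by taking $M$ large if $p<p_*$ and $\eta$ small if $p=p_*$. Now apply \eqref{JB}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $x_N=B_N^{1/\pb}$. From $v_{>N}=\sum_{N<M\le K}v_M+v_{>K}$, the triangle inequality and Lemma \ref{piece},
\begin{equation}\label{recursion}
x_N\le C_1+\varepsilon^{\frac1\pb}\sum_{N<M\le K}\Big(\frac NM\Big)^{\frac a\pb}x_M+\Big(\frac NK\Big)^{\frac a\pb}x_K,
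\end{equation}
where we may take $C_1\ge1$. Since $a>1$, we can fix $\varepsilon$ so that $\varepsilon^{1/\pb}\sum_{k\ge1}2^{-k(a-1)/\pb}\le\frac12$. We claim that
\[
x_N\le2C_1\Big(1+\Big(\frac NK\Big)^{\frac1\pb}x_K\Big).
\]
This is clear for $N=K$. If it holds for all $M>N$, the middle term of \eqref{recursion} is at most $C_1(1+(N/K)^{1/\pb}x_K)$. The other two terms together obey the same bound, so the claim follows by downward induction. Thus $B_N\le C(1+\frac NKB_K)$. As $r'<2$, we have $B_K\lesssim K^a\mathcal B$, and \eqref{keybound} is proved.

It remains to estimate $\mathcal B$. We argue as in \eqref{holder} and use $\|v_{>K}\|_{L^\infty_h}\lesssim K^{1-s}$. For $\rho>2$ and $0\le k\le\min(\pb-2,\frac\rho2)$, this gives
\begin{equation}\label{top}
\mathcal B\lesssim K^{-\alpha+(1-s)(\pb-2-k)}\|v_{>K}\|^k_{L^\rho_IL^\infty_h}.
\end{equation}
Below we write $A(t)=\int_0^t\|v\|^m_{L^\infty_h}dt'$.

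\smallskip
\emph{Case (a).} Take $k=0$ in \eqref{top}, and recall that $\alpha=(1-s)(p_*-1)$.

\smallskip
\emph{Case (b).} Here $m\le q<\frac83$. Let $Y=\|v\|_{L^{8/3}_IL^\infty_h}$, so that $A(T')\lesssim Y^m$. Divide $I$ into $O(1+Y^m)$ intervals $I_j$ on which $A$ increases by at most $1$. Then $\|F(v)\|_{L^1_{I_j}H^s_h}\lesssim1$ by Lemma \ref{basic}(4). The estimate \eqref{hom} with $\rho=\frac83$ gives
\[
\|v\|_{L^{8/3}_{I_j}L^\infty_h}\lesssim K^{s_{8/3}-s}=K^{1-\frac{7\alpha}{8}}.
\]
Summing over $j$ yields $Y^{\frac83}\lesssim K^{\frac{8-7\alpha}{3}}(1+Y^m)$. Therefore
\[
Y\lesssim K^{\frac{8-7\alpha}{11-3p}},\qquad\text{where}\quad\frac{8-7\alpha}{11-3p}=(1-s)\Big(1-\frac{3(p_*-p)}{11-3p}\Big).
\]
Insert this in \eqref{top} with $\rho=\frac83$ and $k=\min(p-2,\frac43)$. We obtain $\mathcal B\lesssim K^{-\theta}$ with
\[
\theta=(1-s)\Big(1+\frac{11-3p+3k}{11-3p}(p_*-p)\Big)=\frac{\gamma_1(\alpha,p)}{s}.
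\]

\smallskip
\emph{Case (c).} It suffices to prove that
\begin{equation}\label{topq}
\|v_{>K}\|_{L^q_IL^\infty_h}\le C.
\end{equation}
Indeed, take $\rho=q$ and $k=\min(\pb-2,\frac q2)$ in \eqref{top}. Then $\pb-2-k\le\frac q2-1$ and $(1-s)(\frac q2-1)=\alpha-1$, so \eqref{topq} implies $\mathcal B\le CK^{-1}$.

Let $\Pi=Id$ if $\alpha\ge\frac87$, that is, if $q\ge\frac83$. Otherwise let $\Pi=P_{\le K}$. In both cases \eqref{hom} holds with $\rho=q$ on the range of $\Pi$. For $t\in I$, divide $[0,t]$ into $O(\eta^{-1}(1+A(t)))$ intervals $I_j$ on which $A$ increases by at most $\eta$. Then $\|F(v)\|_{L^1_{I_j}H^s_h}\lesssim\eta$, and hence $\|Q\Pi v\|_{L^q_{I_j}L^\infty_h}\lesssim\eta$ by \eqref{Q}. Summing over $j$ and applying Lemma \ref{absorb} on $[0,t]$ with $J=1+A(t)$, we get
\begin{equation}\label{Pi}
\int_0^t\|\Pi v\|^m_{L^\infty_h}dt'\le C+2^{-m-1}A(t).
\end{equation}
If $\alpha\ge\frac87$, this shows that $A(T')\le C$. Then $\|F(v)\|_{L^1_IH^s_h}\le C$, and \eqref{topq} follows from \eqref{hom}.

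Suppose finally that $\alpha<\frac87$ and $\|v(0)\|_{H^1_h}\le h^{-\frac13}$. By Lemma \ref{basic}(4) with $\beta=1$ and Gronwall's inequality,
\[
\|v(0)\|_{H^1_h}+\|F(v)\|_{L^1_{[0,t]}H^1_h}\le h^{-\frac13}e^{CA(t)}.
\]
Since $s_{8/3}=1-\frac{3\alpha}{8}$ and $\alpha>1$, the estimate \eqref{hom} gives
\begin{equation}\label{filter}
\|v_{>K}\|_{L^{8/3}_{[0,t]}L^\infty_h}\lesssim h^{\frac{3\alpha}{8}-\frac13}e^{CA(t)}\le h^{\frac1{24}}e^{CA(t)}.
\end{equation}
Combining this with \eqref{Pi} and $m<\frac83$, we find that
\[
A(t)\le C_2+C_2h^{\frac{m}{24}}e^{C_2A(t)},\qquad t\in I.
\]
The function $A$ is continuous and $A(0)=0$. Hence $A\le C_2+1$ on $I$ when $h$ is small in terms of $C_2$. As $q<\frac83$, \eqref{filter} then implies \eqref{topq}. For the remaining values of $h$, \eqref{topq} follows from Lemma \ref{basic}(3).
\end{proof}

\section{Conclusion and future work.}\label{conclusion}

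For $1<\alpha<2$, the lattice flow converges to FNLSE in the energy space for every subcritical or critical power, and on every compact subinterval of the lifespan. This holds for all symbols in the class defined by \eqref{symbol}, whatever their degeneracies at the mesh frequency. The optimal $L^2$ rate has been identified for $(-\Delta_h)^{\frac\alpha2}$ outside $\mathcal E$, and for the power-law coupling at all subcritical powers.

Two questions about rates are not settled here. The first is whether the exponent $\frac{\alpha}{2+\alpha}$ holds on $\mathcal E$ for the unfiltered datum $d_hu_0$. We expect that it does. Our proof uses only the size of the source created by the shortest waves, and an improvement would probably have to use its oscillation. The second is whether the exponent $\frac{\alpha(2-\alpha)}{4}$ itself is attained for the power-law coupling when $p=p_*$. We lose an arbitrarily small power there because \eqref{inhom} requires $r>2$. It would also be natural to apply the method to the energy-critical problems on $h\Z^3$, which are not covered by \cite{HY2,W}.

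\end{document}
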